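\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rea}{Re}

\title[Birational diffeomorphisms of prime order]{A short classification of the birational diffeomorphisms of the sphere of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07; 14P25; 14J26}

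\begin{document}
\begin{abstract}
We give a short proof of Robayo's classification of the birational diffeomorphisms of prime order of the real two-sphere, and of the parametrisation of their conjugacy classes. Her list of eight families has to be completed by a ninth, formed by the Kowalevskaya involutions. We also determine all the conjugacy classes in her eighth family.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective real variety, with antiholomorphic involution $\sigma$ and real locus $X(\R)=X(\C)^\sigma$. A real birational map is a \emph{birational diffeomorphism} if neither it nor its inverse has a real point of indeterminacy. Such self-maps of $X$ form a group $\Aut(X(\R))$, usually much larger than $\Aut(X)$. For the sphere $S$, J.~Koll\'ar and F.~Mangolte proved that it is dense in the group of all diffeomorphisms \cite{KM09}.

The complex plane Cremona transformations of prime order were classified by L.~Bayle and A.~Beauville \cite{BB00}, T.~de Fernex \cite{dF04}, and A.~Beauville and J.~Blanc \cite{BeB04}. M.~F.~Robayo \cite{Rob} treated the same problem in $\Aut(S(\R))$. Her proof computes the automorphism groups of the real quartic Del Pezzo surfaces involved. It then classifies fibred maps birationally by cohomological methods, removes the real base-points of conjugating maps one at a time, and goes through V.~A.~Iskovskikh's list of Sarkisov links \cite{Isk96}. More recently, I.~Cheltsov, F.~Mangolte, E.~Yasinsky and S.~Zimmermann \cite{CMYZ} classified the involutions of the real plane Cremona group, where conjugating maps may have real base-points.

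In this text we prove both main theorems of \cite{Rob} without any of the four steps above. A correction is necessary: \emph{the list of eight families is incomplete as stated} (we refer throughout to the arXiv version of August 2014). It omits the Kowalevskaya involutions, which are known from \cite[\S6]{CMYZ}. We prove the statement with this family added, and we show that it cannot be left out. Two smaller adjustments are recorded in Remark~\ref{rem:changes}.

The main simplification is Lemma~\ref{lem:average}. It conjugates two fibred involutions by the averaging formula $1+A'A^{-1}$ of Hilbert's Theorem~90. A rotation of the fibres, supplied by the Weierstrass approximation theorem, ensures beforehand that this formula gives a diffeomorphism. One argument thus covers all fibred involutions, whatever they do to the orientation and to the base.

Several ingredients are borrowed. The reduction of Section~\ref{sec:pairs}, the matrices of Subsection~\ref{ss:matrices}, the decomposition of positive quadratic polynomials in Proposition~\ref{prop:fibred} and the idea of changing the fibration in Lemma~\ref{lem:genus0} come from \cite{Rob}; we prove all that we use. Singular fibres and the real interval serve as invariants of conic bundles in \cite{CMYZ}. Section~\ref{sec:connection} applies the Noether--Fano method of Segre, Manin and Iskovskikh, which is very short when no base-point is real.

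Section~\ref{sec:results} contains the examples and the two theorems. Section~\ref{sec:pairs} reduces the problem to Del Pezzo surfaces and conic bundles, which are treated in Sections~\ref{sec:dP} and~\ref{sec:conic}. Section~\ref{sec:connection} compares the families and concludes the proofs.

\section{Results}\label{sec:results}
Let $S\subset\Pp^3_\R$ be the quadric $w^2=x^2+y^2+z^2$. We mostly work in the chart $w=1$, which contains $S(\R)$. Let $\pi\colon S\dashrightarrow\Pp^1$ be the projection $(w:z)$. We write $\Aut(S(\R),\pi)$ for the group of birational diffeomorphisms that permute the fibres of $\pi$, and $\Aut(S(\R)/\pi)$ for the subgroup acting trivially on the base. The orientation-preserving elements of the latter form $\Aut^+(S(\R)/\pi)$. The \emph{poles} are the points $(0,0,\pm1)$.

\begin{example}\label{ex:geiser}
Let $X$ be a Del Pezzo surface obtained by blowing up three pairs of conjugate non-real points of $S$. The deck transformation $\nu$ of the anticanonical double cover $X\to\Pp^2$ is the \emph{Geiser involution}.
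\end{example}

\begin{example}\label{ex:alpha}
For $\lambda\in\C\setminus\R$, let $X_\lambda\subset\Pp^4_\R$ be given by
\[
y_3^2+y_4^2=\Rea(\zeta^2),\qquad y_5^2+y_4^2=\Rea(\lambda\zeta^2),\qquad\text{where }\zeta=y_1+iy_2 .
\]
It is a Del Pezzo surface of degree $4$ whose real locus is a sphere (Proposition~\ref{prop:dP4}). The involutions $\alpha_1$ and $\alpha_2$ change the sign of $y_5$ and of $y_3$, respectively.

These are the involutions $\alpha_1,\alpha_2$ of \cite{Rob}. With $k=|1-\mu|^2$, the equations given there read
\[
ky_3^2+y_4^2=ky_1^2-(y_1-y_2)^2,\qquad k|\mu|^{-2}y_5^2+y_4^2=k|\mu|^{-2}y_2^2-(y_1-y_2)^2 .
\]
For $\mu\notin\R$, rescaling $y_3,y_5$ and changing the coordinates $y_1,y_2$ linearly turns them into those of $X_{1/\mu}$.
\end{example}

\begin{example}\label{ex:linear}
We denote by $r_\theta$ the rotation of angle $\theta$ about the $z$-axis, by $\upsilon$ the reflection $(x,y,z)\mapsto(-x,y,z)$, and by $\tilde a$ the antipodal map.
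\end{example}

\begin{example}\label{ex:kow}
In Example~\ref{ex:geiser}, suppose that the half-turn $r_\pi$ exchanges the two points of each pair; such configurations exist by Lemma~\ref{lem:exist}. Then $r_\pi$ lifts to $X$, and $\nu r_\pi$ is a \emph{Kowalevskaya involution}.
\end{example}

Each of these automorphisms defines a conjugacy class in $\Aut(S(\R))$, by Lemma~\ref{lem:models}. Below, hyperelliptic curves may have genus $1$. The fixed points in (6) and (7) are taken on a minimal conic bundle on which the involution is regular.

\begin{theorem}\label{thm:1}
Up to conjugacy, an element of prime order of $\Aut(S(\R))$ is one of the following.
\begin{enumerate}[$(1)$]
\item A Geiser involution.
\item One of the involutions $\alpha_1$, $\alpha_2$.
\item A rotation $r_\theta$ of prime order.
\item The reflection $\upsilon$.
\item The antipodal map $\tilde a$.
\item An involution in $\Aut^+(S(\R)/\pi)$, conjugate to a half-turn on each real circle of the fibration. It fixes exactly the two poles and a hyperelliptic curve of genus $\ge1$ without real points.
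\item An involution in $\Aut(S(\R)/\pi)\setminus\Aut^+(S(\R)/\pi)$, conjugate to a reflection on each real circle of the fibration. It fixes exactly a hyperelliptic curve of genus $\ge1$, whose real locus is one oval through the poles.
\item An involution in $\Aut(S(\R),\pi)$ that induces $z\mapsto-z$ on the base and is not conjugate to any of the maps $(x,y,z)\mapsto(\pm x,\pm y,-z)$.
\item A Kowalevskaya involution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
No conjugacy class meets two of these families. The classes in each family are in bijection with the following objects.
\begin{enumerate}[$(1)$]
\item Smooth non-hyperelliptic real curves of genus $3$ with one oval, up to isomorphism.
\item Pairs $(X,g)$ up to isomorphism, where $X$ is a Del Pezzo surface of degree $4$ whose real locus is a sphere and $g$ is an involution with $\rk\Pic(X)^g=1$.
\item Angles $\theta$, up to sign.
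\item A single point.
\item A single point.
\item Double covers $\Gamma\to\Pp^1$, where $\Gamma$ is a smooth real curve of genus $\ge1$ without real points, up to isomorphisms that induce an automorphism of $\Pp^1$ preserving $[-1,1]$.
\item Double covers $\Gamma\to\Pp^1$, where $\Gamma$ is a smooth real curve of genus $\ge1$ whose real locus is one oval with image $[-1,1]$, up to the same isomorphisms.
\item Non-empty finite subsets of $\R_{>0}$, together with one of three shapes for the real fixed locus: a circle, two points, or the empty set.
\item Pairs $(X,g)$ up to isomorphism, where $X$ is a Del Pezzo surface of degree $2$ whose real locus is a sphere and $g\neq\nu$ is an involution with $\rk\Pic(X)^g=1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:changes}
Family (9) is excluded in \cite{Rob} by the last lemma of \S4.4. Its proof identifies two involutions because they act in the same way on the \emph{real} Picard group, but this action is not faithful.

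In (2), the condition in \cite{Rob} is that $g$ preserves no real conic bundle. We have replaced it by the rank condition, which is the one used in the proof there.

For (8), the result of \cite{Rob} is an uncountable set with a natural surjection to $\bigoplus_{\R_{>0}}\Z/2\Z$, the group of finite subsets of $\R_{>0}$. Theorem~\ref{thm:2} shows that every non-zero element has exactly three preimages. Zero corresponds to the three classes of linear maps that (8) excludes.
\end{remark}

\section{Surface automorphisms and pairs}\label{sec:pairs}
Surfaces, maps and Picard groups are real, whereas points, curves and fibres are complex unless they are called real. A \emph{model} is a smooth projective geometrically rational surface whose real locus is a sphere. A \emph{pair} $(X,g)$ is a model with an automorphism of prime order. An \emph{equivalence} of pairs is an equivariant birational diffeomorphism. We distinguish two kinds of pairs:
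\begin{itemize}
\item \emph{Del Pezzo pairs}, where $-K_X$ is ample and $\rk\Pic(X)^g=1$;
\item \emph{conic pairs}, which come with an equivariant conic bundle $f\colon X\to\Pp^1$ and satisfy $\rk\Pic(X)^g=2$. Equivalently, the two components of each singular fibre are exchanged by some element of $\langle g,\sigma\rangle$.
\end{itemize}

Apart from textbook facts on Del Pezzo surfaces \cite[Chapter 8]{Dol}, we rely on two classical results.

\begin{thm}\label{thm:classical}
Let $X$ be a smooth projective geometrically rational real surface with real points.
\begin{enumerate}[$(a)$]
\item \textup{(Comessatti \cite{Com}; see \cite{Kol}.)} If $X$ is minimal and $X(\R)$ is a sphere, then $X\cong S$.
\item \textup{(\cite[Theorem 1G]{Isk80}, \cite[\S2.2]{KM98}.)} If a finite group acts on $X$, there is an equivariant birational morphism from $X$ to a Del Pezzo surface of invariant Picard rank $1$, or to a conic bundle over $\Pp^1$ of invariant Picard rank $2$. If $X$ has an equivariant fibration over $\Pp^1$ with rational general fibre, one can reach the second case by contracting only curves in fibres.
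\end{enumerate}
\end{thm}

Let $Z\to S$ be the blow-up of the two base-points of $\pi$. Then $\pi$ is a conic bundle on $Z$, with singular fibres over $z=\pm1$. Let $\cA\subset\PGL(2,\R)$ be the stabiliser of $[-1,1]$. It is induced by the group $\mathrm O(1,1)\subset\Aut(S)$ acting on $(w,z)$. In the coordinate $u=(1+z)/(1-z)$, it consists of the maps $u\mapsto cu^{\pm1}$ with $c>0$. Its non-trivial elements of finite order are therefore all conjugate to $z\mapsto-z$.

\begin{lemma}\label{lem:models}
Let $X$ be a model.
\begin{enumerate}[$(a)$]
\item Every birational morphism from $X$ to a smooth projective surface is a birational diffeomorphism, and $X$ is obtained from $S$ by successively blowing up pairs of conjugate non-real points.
\item If $f\colon X\to\Pp^1$ is a conic bundle, then $f(X(\R))$ is an interval. For any coordinate on $\Pp^1$ in which this interval is $[-1,1]$, there is a birational morphism $\rho\colon X\to Z$ with $f=\pi\rho$.
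\end{enumerate}
\end{lemma}
\begin{proof}
(a) A real $(-1)$-curve would give a M\"obius band in $X(\R)$. So only disjoint conjugate curves can be contracted, and Theorem~\ref{thm:classical}(a) applies.

(b) The components of a real singular fibre are conjugate, so its node is a non-degenerate local extremum of $f$ on $X(\R)$. There are no other critical points, hence there are $\chi(X(\R))=2$ real singular fibres.

Contract one component of each non-real singular fibre, compatibly with $\sigma$. The result has $K^2=6$, so it is the blow-up of $S$ at one pair $p,\bar p$. Let $H$ be the hyperplane class and $e$ the exceptional divisor. The only real class $F$ with $F^2=0$ and $K\cdot F=-2$ is $H-e$. Thus the fibres are cut out by the planes through the real line $p\bar p$, which misses $S(\R)$. By Witt's theorem, an automorphism of $S$ moves this line to $w=z=0$. Finally we adjust the coordinate by $\mathrm O(1,1)$.
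\end{proof}

By (a), a pair defines a conjugacy class in $\Aut(S(\R))$, and two pairs define the same class exactly when they are equivalent.

\begin{prop}\label{prop:mmp}
Every $g\in\Aut(S(\R))$ of prime order is conjugate, by a birational diffeomorphism, to the automorphism of a Del Pezzo pair or of a conic pair. If $g\in\Aut(S(\R),\pi)$, one can take a conic pair and a birational diffeomorphism that carries $\pi$ to $f$.
\end{prop}
\begin{proof}
Let $\ell$ be the order. On the closure of $\{(p,gp,\dots,g^{\ell-1}p)\}\subset Z^\ell$, the map $g$ acts by cyclic permutation. The first projection is an isomorphism over an open set containing $Z(\R)$. An equivariant resolution of this closure is therefore a model, on which $\pi$ is a morphism. Now apply Theorem~\ref{thm:classical}(b) and Lemma~\ref{lem:models}(a).
\end{proof}

\section{Del Pezzo surfaces with $\rk\Pic(X)^g=1$}\label{sec:dP}
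Let $(X,g)$ be a Del Pezzo pair of order $\ell$. Then $X$ is the blow-up of $S$ at $r\le3$ pairs $p_j,\bar p_j$, and its degree is $d=8-2r$. A basis of $\Pic(X)$ is given by $H$ and the classes $e_j=E_j+\bar E_j$, and $K=K_X=-2H+\sum e_j$. Since $K\cdot E_j=-1$, we have $\Pic(X)^g=\Z K$ when $r\ge1$.

\subsection{Case $K^2=8$}\label{ss:dP8}
An element of finite order of $\Aut(S)=\mathrm{PO}(3,1)$ fixes a point of the open unit ball, so it is conjugate into $\mathrm O(3)$. Hence $g$ is conjugate in $\Aut(S)$ to $r_\theta$, $\upsilon$ or $\tilde a$.

\subsection{Reduction to involutions in degrees $4$ and $2$}
Let $r\ge1$. The lattice $K^\perp\subset\Pic(X)$ has rank $r$ and no non-zero invariant vector, so $\ell-1$ divides $r$. If $\ell=3$, then $r=2$. But then $K^\perp$ has the orthogonal basis $H-e_1-e_2$, $e_1-e_2$, with squares $-2$ and $-4$, and so has no isometry of order $3$. Thus $\ell=2$, and
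\begin{equation}\label{eq:minus}
D+gD=\tfrac2d\,(D\cdot K)\,K\qquad\text{for all }D\in\Pic(X).
\end{equation}
For $d=6$ this gives $H+gH=-\frac43K$, which is impossible.

\subsection{Case $K^2=4$}
\begin{prop}\label{prop:dP4}
Every Del Pezzo pair of degree $4$ is isomorphic to some $(X_\lambda,\alpha_1)$. Conversely, $(X_\lambda,\alpha_1)$ and $(X_\lambda,\alpha_2)$ are Del Pezzo pairs.
\end{prop}
\begin{proof}
Embed $X$ anticanonically in $\Pp^4$, as an intersection of two quadrics. By \eqref{eq:minus}, we have $E_1\cdot(gE_1+g\bar E_1)=E_1\cdot(-K-e_1)=2$. Two lines on $X$ have intersection number at most $1$, so $E_1$ and $gE_1$ meet transversally at one point. This point is fixed and $g$ exchanges two tangent directions there, so it lies on a fixed curve. The union of the fixed curves has class in $\Z K$, hence degree at least $4$. It cannot lie in the union of a plane and a line, which contain curves of $X$ of total degree at most $3$. So $g$ is a reflection $y_5\mapsto-y_5$ of $\Pp^4$.

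An anti-invariant quadric is divisible by $y_5$ and cannot contain $X$. Hence $X=\{q=0,\ y_5^2=q'\}$, where $q,q'$ are forms in $y_1,\dots,y_4$. As $X$ is smooth, so are the quadric $X/g=\{q=0\}$ and the branch curve $\{q=q'=0\}$. This quadric has real points and Picard rank $1$, so we may assume that $q$ has signature $(3,1)$ and $X/g=S$. The sphere $X(\R)$ is the double of the region $\{q'\ge0\}\subset S(\R)$, which is therefore a disc.

The eigenvalues of $q'$ relative to $q$ are distinct, since the branch curve is smooth. If they were all real, then in coordinates diagonalising both forms the antipodal map would preserve the disc, contradicting Brouwer's theorem. So $\R^4$ splits, orthogonally for both forms, into a $q$-indefinite plane with non-real eigenvalues and a $q$-positive plane. Diagonalise on the latter, add a multiple of $q$ to $q'$, and rescale $y_5$. The equations become
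\[
y_3^2+y_4^2=l_1(y_1,y_2),\qquad y_5^2+y_4^2=l_2(y_1,y_2).
\]
The degenerate members of the pencil spanned by $l_1,l_2$ are two conjugate squares $\zeta^2,\bar\zeta^2$. After rescaling $\zeta$, we get $l_1=\Rea(\zeta^2)$ and $l_2=\Rea(\lambda\zeta^2)$ with $\lambda\notin\R$.

Conversely, the pencil defining $X_\lambda$ has five distinct singular members, so $X_\lambda$ is smooth. For $y=(y_3,y_4,y_5)$ in the unit sphere, the equations determine $\zeta^2$ as an even function of $y$ with values in a convex sector of $\C^*$. With a branch of the square root on this sector, $y\mapsto(\zeta(y):y)$ is a homeomorphism onto $X_\lambda(\R)$. The quotients by $\alpha_1$ and $\alpha_2$ are isomorphic to $S$, so both invariant Picard ranks are $1$.
\end{proof}

\subsection{Case $K^2=2$}
The Geiser involution commutes with every automorphism of $X$, and it satisfies \eqref{eq:minus}.

\begin{prop}\label{prop:dP2}
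The Del Pezzo pairs of degree $2$ are exactly those of Examples~\ref{ex:geiser} and~\ref{ex:kow}.
\end{prop}
\begin{proof}
By \eqref{eq:minus}, $g_0=g\nu$ acts trivially on $\Pic(X)$. Suppose that $g_0\ne1$. It descends to an involution of $S$ that preserves each of the three lines $L_j=p_j\bar p_j$. These lines are pairwise skew, because $H-e_j-e_k$ has anticanonical degree $0$ and so is not effective.

We apply Subsection~\ref{ss:dP8} to $g_0$. The maps $\upsilon$ and $\tilde a$ each fix pointwise a plane and a further point of $\Pp^3$, and every invariant line lies in the plane or contains the point. Two of any three invariant lines then meet. So we may take $g_0=r_\pi$.

The half-turn fixes pointwise the $z$-axis and the line $w=z=0$, and every other invariant line meets both. No $L_j$ is the axis, which meets $S(\R)$. No $L_j$ is the line $w=z=0$, which would then meet the other two. So the fixed points of $r_\pi$ on $L_j$ are two real points, and $r_\pi$ exchanges $p_j$ and $\bar p_j$.

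Conversely, in Example~\ref{ex:kow} the lift of $r_\pi$ fixes $H$ and each $e_j$. Hence $\nu r_\pi$ acts on $\Pic(X)$ as $\nu$ does.
\end{proof}

\begin{lemma}\label{lem:exist}
Kowalevskaya involutions exist.
\end{lemma}
\begin{proof}
The functions $u,v=(x\pm iy)/(w+z)$ identify $S_\C$ with $\Pp^1\times\Pp^1$, in such a way that $\sigma(u,v)=(\bar v,\bar u)$ and $r_\pi(u,v)=(-u,-v)$. Choose six distinct complex numbers $\pm c_1,\pm c_2,\pm c_3$, no four of them on a circle or a line; for instance, take $c_j=1,\,2i,\,3+3i$. As $c$ runs through these numbers, the points $(c,-\bar c)$ form three pairs, each exchanged both by $\sigma$ and by $r_\pi$.

The blow-up of six points of $\Pp^1\times\Pp^1$ is a Del Pezzo surface provided that no two lie on a ruling, no four on a curve of bidegree $(1,1)$, and not all six on a curve of bidegree $(2,1)$ or $(1,2)$. The first condition is clear. Four of our points on a $(1,1)$-curve would give four numbers $c$ with real cross-ratio, which we have excluded.

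For the last condition it suffices, by $\sigma$, to treat bidegree $(2,1)$. If there is such a curve, there is an $r_\pi$-invariant one. Its equation is a combination of $u,v,u^2v$ or of $1,u^2,uv$. This gives a non-trivial linear relation, independent of $j$, among $1,\ \bar c_j/c_j,\ |c_j|^2$ or among their inverses. Then either the $|c_j|$ are all equal, or the three distinct points $\bar c_j/c_j$ of the unit circle are collinear. Both are impossible.
\end{proof}

\section{Conic bundle case}\label{sec:conic}
\subsection{Algebraic description of $\Aut(S(\R)/\pi)$}\label{ss:matrices}
Put $h=1-z^2$ and $t=x+iy$, so that $x-iy=h/t$. Over $\C\setminus\{\pm1\}$, the coordinate $t$ identifies $Z_\C$ with the trivial $\Pp^1$-bundle. For $a\in\C(z)$, let $\bar a$ be obtained by conjugating the coefficients. For $a,b\in\C(z)$, the matrices
\[
A=[a,b]:=\begin{pmatrix}a&hb\\ \bar b&\bar a\end{pmatrix}
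\]
form a quaternion algebra $\Hh$ over $\R(z)$. We put $A^*=[\bar a,-b]$ and $N(A)=AA^*=a\bar a-hb\bar b$.

A matrix $M\in\mathrm{GL}(2,\C(z))$, acting on $t$, defines a real map if and only if $\xi\bar M\xi^{-1}=cM$ for a scalar $c$, where $\xi=[0,1]$. Then $c\bar c=1$, so by Hilbert's Theorem~90 we can rescale $M$ to get $c=1$, which means that $M\in\Hh$. The real birational maps of $S$ over the base are thus the elements of $\Hh^*/\R(z)^*$. Each has a \emph{primitive} representative, for which $a,\bar a,b,\bar b$ are polynomials without a common root.

Let $U\subset\Hh^*$ be the group of those $[a,b]$ that have no pole on $[-1,1]$ and satisfy $N>0$ there, that is, $|a|>\sqrt h\,|b|$.

\begin{lemma}\label{lem:U}
Every element of $U$ defines an element of $\Aut^+(S(\R)/\pi)$. Conversely, if $A$ is a primitive representative of an element of $\Aut^+(S(\R)/\pi)$, then $N(A)>0$ on $\R$.
\end{lemma}
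\begin{proof}
On $S(\R)$ we have $|t|=\sqrt h$. So for $A\in U$ the denominator $\bar bt+\bar a$ does not vanish there, and the same holds for $A^{-1}$. For $-1<z<1$, an invertible $A(z)$ preserves the orientation of the circle $|t|=\sqrt h$ exactly when it sends $0$ inside the circle, that is, when $N(A)(z)>0$. This proves the first claim.

For the converse, a matrix $A(z)$ of rank $1$ would collapse a circle, so $N(A)>0$ on $(-1,1)$. If $a(\pm1)=0$, then $b(\pm1)\ne0$ and $N(A)$ is negative just inside the interval, a contradiction. So $N(A)(\pm1)>0$. For $z^2>1$, the inequality follows from primitivity.
\end{proof}

Let $\tau$ and $\eta$ be the reflections $y\mapsto-y$ and $z\mapsto-z$. Conjugation by them induces the automorphisms
\[
\tau([a,b])=[\bar a,\bar b],\qquad \eta([a,b])=[a(-z),b(-z)]
\]
of $\Hh$. After conjugation by $\mathrm O(1,1)$, an element of finite order of $\Aut(S(\R),\pi)$ acts on the base by $z\mapsto\pm z$; we then call it \emph{normalised}. By Lemma~\ref{lem:U}, it can be written as $A\gamma$ with $A\in U$ and $\gamma\in\{1,\tau,\eta,\tau\eta\}$. We write $\gamma z_0$ for the action of $\gamma$ on a point $z_0$ of the base.

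\subsection{Singular fibres}
Let $(X,g)$ be a conic pair. Choose a coordinate on the base in which $f(X(\R))=[-1,1]$ and $g$ acts by $z\mapsto\pm z$, and let $\rho\colon X\to Z$ be as in Lemma~\ref{lem:models}(b). Let $P_X\in\R[z]$ be the monic square-free polynomial whose roots are the images of the non-real singular fibres. Then $K_X^2=6-\deg P_X$.

\begin{lemma}\label{lem:norm}
We have $\rho g\rho^{-1}=A\gamma$ with $A$ primitive and $N(A)=P_X$. Every root $z_0$ of $P_X$ satisfies $\gamma z_0\in\{z_0,\bar z_0\}$. If $g$ has odd order, then $P_X=1$.
\end{lemma}
\begin{proof}
Take $A$ primitive, and let $m$ be the order of $N(A)$ at a non-real point $z_0$. By the Smith normal form, $A$ is the map $t\mapsto(z-z_0)^mt$, up to automorphisms of the $\Pp^1$-bundle near $z_0$. If the fibre of $X$ over $z_0$ is smooth, then $A$ is an isomorphism there, and $m=0$.

If the fibre is singular, its components are exchanged by an element of $\langle g,\sigma\rangle$ that fixes $z_0$. For $g$ of odd order, the stabiliser of $z_0$ is $\langle g\rangle$, so this cannot happen. For an involution, the element is $g$ or $g\sigma$, whence $\gamma z_0\in\{z_0,\bar z_0\}$. The set of components contracted by $\rho$ is $\sigma$-invariant, so in both cases $g$ exchanges contracted and non-contracted components. Thus $A$ is an elementary transformation over $z_0$, and $m=1$.

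By Lemma~\ref{lem:U}, $N(A)$ is now a positive multiple of $P_X$, and we rescale $A$.
\end{proof}

If $a,b$ are polynomials and $N([a,b])=a\bar a+(z^2-1)b\bar b$ is constant, then $b=0$ and $a$ is constant, because the leading terms cannot cancel. So $[a,b]$ is a rotation. Consequently:
\begin{equation}\label{eq:linear}
\text{if }P_X=1,\text{ in particular if $g$ has odd order, then }\rho g\rho^{-1}\in\mathrm O(3).
\end{equation}

\subsection{Involutions in $\Aut(S(\R),\pi)$}
Let $g=A\gamma$ be a normalised involution. Let $P_g$ be the monic square-free polynomial whose roots are the non-real $z_0$ such that $\gamma z_0\in\{z_0,\bar z_0\}$ and $N(A)$ has odd order at $z_0$.

Conjugating $g$ by $B\in U$ replaces $A$ with $BA\gamma(B)^{-1}$. This multiplies $N(A)$ by $N(B)/\gamma(N(B))$, which has order $0$ at every point with $\gamma z_0\in\{z_0,\bar z_0\}$. Conjugating by $\tau$ does not change $N(A)$, and rescaling $A$ multiplies it by a square. So \emph{$P_g$ is invariant under conjugation in $\Aut(S(\R)/\pi)$}.

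By Proposition~\ref{prop:mmp} and Lemma~\ref{lem:norm}, we may therefore assume, after such a conjugation, that $N(A)=P_g=P_X$ for a conic pair $X$ representing $g$. We write $P$ for this polynomial. When $\gamma$ acts non-trivially on the base, its roots are purely imaginary. In all cases $\gamma(P)=P$. As $g^2=1$, the element $A\gamma(A)$ is a scalar, and its norm is $P^2$. Hence
\begin{equation}\label{eq:herm}
A\gamma(A)=\varepsilon P,\quad\text{that is,}\quad\gamma(A)=\varepsilon A^*,\qquad\text{with }\varepsilon=\pm1 .
\end{equation}
For $\gamma=1$ we have $\varepsilon=-1$, since $A$ is not a scalar. For $\gamma=\tau$ or $\tau\eta$ we have $\varepsilon=1$, since $a(0)\neq0$. This leaves five \emph{types}.
\begin{center}
\begin{tabular}{l|ccccc}
type & I & II & III & IV & V\\ \hline
$(\gamma,\varepsilon)$ & $(1,-)$ & $(\tau,+)$ & $(\eta,+)$ & $(\eta,-)$ & $(\tau\eta,+)$\\
real fixed locus & two points & circle & circle & empty & two points
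\end{tabular}
\end{center}
Indeed, in type I the matrix $A$ has trace zero, so $g$ is conjugate to a half-turn on each circle and fixes only the poles. In type II it reverses each circle, where it is conjugate to a reflection. In the other types, the real fixed points lie on the equator $z=0$. There $g$ acts by a scalar matrix in type III, by a matrix of trace zero in type IV, and by reversing the orientation in type V. In particular, the type is determined by the real fixed locus and the action on the base.

\begin{lemma}\label{lem:average}
Let $A,A'\in U$ satisfy \eqref{eq:herm} with the same $\gamma$ and $\varepsilon$, and with $N(A)=N(A')=P$. Then $A\gamma$ and $A'\gamma$ are conjugate by an element of $U$.
\end{lemma}
\begin{proof}
Write $A=[a,b]$ and $A'=[a',b']$. We let $\tau$ and $\eta$ act on continuous complex functions on $[-1,1]$, by complex conjugation and by $z\mapsto-z$. The functions $a,a'$ do not vanish, and $\gamma(a)=\varepsilon\bar a$, $\gamma(a')=\varepsilon\bar a'$. So $u=(a'/a)/|a'/a|$ satisfies $\gamma(u)=\bar u$. Let $c$ be a continuous square root of $u$. By connectedness $\gamma(c)=\pm\bar c$, so $c/\gamma(c)=\pm u$. Replacing $A'$ with $-A'$ if necessary, we may assume that $c/\gamma(c)=u$.

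Put $A_1=[c,0]\,A\,[\gamma(c),0]^{-1}=[a_1,b_1]$. Then $a_1=ua$ has the same argument as $a'$, and $|b_1|=|b|$. Hence, on $[-1,1]$,
\[
|a_1+a'|=|a|+|a'|>\sqrt h\,(|b|+|b'|)\ge\sqrt h\,|b_1+b'| .
\]
By the Weierstrass theorem, we can replace $c$ with a polynomial that has no zero on $[-1,1]$ and for which $|a_1+a'|>\sqrt h\,|b_1+b'|$ still holds. Now $[c,0]\in U$ conjugates $A\gamma$ to $A_1\gamma$. Moreover $A_1+A'\in U$ and $A_1\gamma(A_1)=\varepsilon P=A'\gamma(A')$. The element $B=1+A'A_1^{-1}=(A_1+A')A_1^{-1}$ of $U$ therefore satisfies
\[
A'\gamma(B)=A'+\varepsilon P\,\gamma(A_1)^{-1}=A'+A_1=BA_1 ,
\]
so it conjugates $A_1\gamma$ to $A'\gamma$.
\end{proof}

\begin{prop}\label{prop:fibred}
Two normalised involutions are conjugate in $\Aut(S(\R)/\pi)$ if and only if they have the same type and the same polynomial $P$. In types \textup{I} and \textup{II}, $P$ can be any monic square-free real polynomial without real roots. In types \textup{III}, \textup{IV} and \textup{V}, it can be any product $\prod_{\beta\in\Sigma}(z^2+\beta)$ with $\Sigma\subset\R_{>0}$ finite.
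\end{prop}
\begin{proof}
By Lemma~\ref{lem:average}, it remains only to find solutions of \eqref{eq:herm} with $N(A)=P$.

For type II, write $P=a\bar a$ and take $A=[a,0]$. For types III and IV, take $A=[a,0]$ and $A=[ia,0]$, where $a=\prod(\sqrt\beta+iz)$. For type V, take the product of the commuting elements $[\sqrt{\beta+1},\,i]$.

For type I, let $P_j$ be the monic real quadratic factors of $P$. As a binary quadratic form, $P_j+c^2h$ is positive definite for $c=0$ but not for large $c$. So for some real $c_j$ it is the square of a real polynomial $a_j$, and then $N([a_j,c_j])=P_j$. The product of the $[a_j,c_j]$ has real entries, so $A=[i,0]\prod[a_j,c_j]$ has trace zero.
\end{proof}

\subsection{Fixed curves}
\begin{lemma}\label{lem:fix}
Let $(X,g)$ be a conic pair with polynomial $P\neq1$. In type \textup{I}, the fixed locus consists of the two poles and the curve $\Gamma\colon v^2=-P(z)$, of genus $\frac12\deg P-1$. In type \textup{II}, it is the curve $\Gamma\colon v^2=(1-z^2)P(z)$, of genus $\frac12\deg P$. In the other types, every fixed curve is rational.
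\end{lemma}
\begin{proof}
In type I we have $\bar a=-a$ and $b\neq0$, and the fixed points in a general fibre are given by $\bar bt^2-2at-hb=0$. Put $v=\bar bt-a$; then $v^2=-P$. In type II we may take $A=[a,0]$, and the equation is $\bar at^2=ha$. Put $v=\bar at$; then $v^2=hP$. In both cases $v$ is a real function on $\Gamma$, because the conjugate of $t$ is $h/t$.

The fixed locus is smooth. So it contains no smooth fibre, as this would meet $\Gamma$, and no component of a real singular fibre, as it would then contain both. The components of the other singular fibres are exchanged by $g$. At an isolated fixed point the differential is $-1$, so this point is a node of a fibre whose components are preserved. It is thus a pole, and the poles are isolated exactly in type I.

In types III, IV and V, the fixed curves lie in fibres.
\end{proof}

\section{Connection between families}\label{sec:connection}
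In this section all pairs have order $2$. Let $\varphi\colon X\dashrightarrow X'$ be an equivalence, where each of $X,X'$ is a conic pair or a Del Pezzo pair of degree $2$ or $4$. Put $K=K_X$, $d=K^2$ and $d'=K_{X'}^2$. Let $M'$ be the pencil of fibres if $X'$ is a conic pair, and $|-K_{X'}|$ otherwise; it has no base-points.

The strict transform $M$ of $M'$ on $X$ has a nef invariant class
\[
D=-nK+kF .
\]
Here $F$ is the class of a fibre if $X$ is a conic pair, and $2n=D\cdot F$ is then a non-negative integer. If $X$ is a Del Pezzo pair, then $k=0$ and $n$ is a positive integer. Let $m_i\geq0$ be the multiplicities of $M$ at the points blown up in a resolution of $\varphi$. Intersection numbers on this resolution give
\begin{equation}\label{eq:noether}
\sum m_i^2=n^2d+4nk-M'^2,\qquad \sum m_i=nd+2k+K_{X'}\cdot M' ,
\end{equation}
and therefore
\begin{equation}\label{eq:NF}
\sum m_i(n-m_i)=M'^2+n\,K_{X'}\cdot M'-2nk .
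\end{equation}
Call a point of $X$ \emph{maximal} if $M$ has multiplicity $m>n$ there. If there is no maximal point, then all $m_i\le n$, and the right-hand side of \eqref{eq:NF} is non-negative. A maximal point is not real, so its orbit under $\langle g,\sigma\rangle$ has two or four elements.

\begin{prop}\label{prop:rigid}
A Del Pezzo pair of degree $2$ or $4$ is not equivalent to a conic pair. Two equivalent Del Pezzo pairs of degrees in $\{2,4\}$ are isomorphic.
\end{prop}
\begin{proof}
Let $X$ be a Del Pezzo pair. If $X'$ is also one, we may assume that $d'\ge d$. Choose $\varphi$ with $n$ minimal.

Suppose that there is a maximal point, of multiplicity $m$. By \eqref{eq:noether}, its orbit has fewer than $d$ elements. So $d=4$ and the orbit is a pair $p,\bar p$. Let $Y\to X$ be its blow-up, $e$ the exceptional divisor, and $D_Y$ the class of the strict transform of $M$. Then
\[
-nK_Y=D_Y+(m-n)e .
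\]
So $-K_Y$ is positive on the curves that meet $e$ without lying in it. It is also positive on the components of $e$ and on the curves disjoint from $e$. Since $K_Y^2=2$, the surface $Y$ is Del Pezzo. Its Geiser involution commutes with $g$ and induces a self-equivalence of $X$. Composing $\varphi$ with it replaces $D_Y$ by $(4n-2m)(-K_Y)-D_Y$, and hence $n$ by $3n-2m<n$. This is a contradiction.

So there is no maximal point. The right-hand side of \eqref{eq:NF} is $-2n<0$ if $X'$ is a conic pair, which excludes this case. Otherwise it is $d'(1-n)$, so $n=1$. Then $\sum m_i=d-d'\le0$, and all $m_i$ vanish. The ample classes $-K_X$ and $-K_{X'}$ thus have the same pull-back to the resolution, and $\varphi$ is an isomorphism.
\end{proof}

For a conic pair $X$, let $[P_X]$ be the $\cA$-orbit of the set of roots of $P_X$. It does not depend on the choice of coordinate on the base. It is preserved by equivalences that respect the fibrations, because $P_g$ is invariant under conjugation in $\Aut(S(\R)/\pi)$.

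\begin{lemma}\label{lem:switch}
Let $(X,g)$ be a conic pair, where $X$ is a Del Pezzo surface of degree $d\in\{2,4\}$. Then $F_2=-\frac4dK-F$ defines a second structure of conic pair on $(X,g)$, with the same $[P_X]$.
\end{lemma}
\begin{proof}
If $d=2$, then $F_2=\nu^*F$, and $\nu$ is an isomorphism between the two structures.

Let $d=4$. The class $F_2$ is real and invariant, and it defines a conic bundle $f_2$, whose fibres are the residual conics in the hyperplane sections through a fibre of $f$. As $F\cdot F_2=2$ and $F+F_2=-K$ is ample, the map $(f,f_2)$ is a double cover $v^2=\Phi(s,t)$ of $\Pp^1\times\Pp^1$. It is branched along a smooth curve $\Delta$ of bidegree $(2,2)$.

The discriminant of the binary form $\Phi(s,\cdot)$ is a quartic form in $s$, which vanishes at the four singular fibres of $f$. It is negative outside $[-1,1]$, where $\Phi(s,\cdot)$ is negative definite. So the first projection presents $\Delta$ as the real curve $y^2=(1-s^2)P_X(s)$. The same holds for the second projection, with the polynomial of $f_2$.

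Each projection is ramified at a real point $O$ of the genus one curve $\Delta$, and so is given by $|2O|$. The two projections therefore differ by a real translation of $\Delta$ and a real automorphism of $\Pp^1$. The latter preserves the image $[-1,1]$ of $\Delta(\R)$ and matches the branch points.
\end{proof}

\begin{prop}\label{prop:orbit}
Equivalent conic pairs $X,X'$ satisfy $[P_X]=[P_{X'}]$.
\end{prop}
\begin{proof}
We may assume that $P_X\ne1$, that is, $d\le4$. We argue by induction on the non-negative integers $(2n,D^2)$, ordered lexicographically. If $n=0$, then $\varphi$ respects the fibrations and we are done. Let $n>0$.

Suppose that there is a maximal point, of multiplicity $m$. The class $D$ has degree $2n$ on a fibre and degree $n$ on a component of a singular fibre. So the points of the orbit lie on distinct smooth fibres. These fibres are not real, since the points are not. The elementary transformation centred at the orbit is therefore an equivalence with another conic pair, and it respects the fibrations. It keeps $n$ and replaces $m$ with $2n-m<m$, so it decreases $D^2$.

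If there is no maximal point, then \eqref{eq:NF} gives $-2n(k+1)\ge0$, so $k<0$. From $0\le D^2=n^2d+4nk$ we get $d>0$, so $d\in\{2,4\}$. The class $-nK=D+|k|F$ is positive on horizontal curves and on components of fibres, so $X$ is a Del Pezzo surface. We pass to the second fibration of Lemma~\ref{lem:switch}. This replaces $2n$ with $D\cdot F_2=2n+8k/d<2n$.

Neither step changes $[P_X]$, and the induction hypothesis applies.
\end{proof}

In the coordinate $u=(1+z)/(1-z)$, the imaginary axis becomes the unit circle and $\cA$ acts by $u\mapsto cu^{\pm1}$. This has two consequences.
\begin{enumerate}[(A)]
\item If $\deg P=2$, the orbit $[P]$ contains some $z^2+\beta$ with $\beta>0$.
\item An orbit contains at most one polynomial of the form $\prod_{\beta\in\Sigma}(z^2+\beta)$.
\end{enumerate}

\begin{lemma}\label{lem:genus0}
An involution of type \textup{I} with $\deg P=2$ is conjugate in $\Aut(S(\R))$ to an element of $\Aut(S(\R),\pi)$ that acts non-trivially on the base.
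\end{lemma}
\begin{proof}
By (A), we may assume that $P=z^2+\beta$. Consider the double cover $Y$ of $\Pp^1\times\Pp^1$, and its involution $g$, given by
\[
v^2+s^2+\beta t^2+s^2t^2=1,\qquad g(s,t,v)=(s,-t,-v).
\]
It is smooth, because the discriminant $4(1-s^2)(s^2+\beta)$ with respect to $t$ has four simple roots. It has no real points at infinity, and its real locus meets each ray from the origin of $\R^3$ exactly once. So $Y$ is a model, with two conic bundles $s$ and $t$.

We apply Lemma~\ref{lem:models}(b) to both. For $s$, we obtain an involution acting trivially on the base, with two real fixed points. It is of type I, and its fixed curve $t=\infty$ has equation $(v/t)^2=-(s^2+\beta)$. By Lemma~\ref{lem:fix} and Proposition~\ref{prop:fibred}, it is conjugate to the given involution. For $t$, we obtain an involution acting non-trivially on the base.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
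\begin{proof}[Proof of Theorem~\ref{thm:1}]
We apply Proposition~\ref{prop:mmp}. By Section~\ref{sec:dP}, a Del Pezzo pair belongs to one of the families (1)--(5) or (9). A conic pair with $P_X=1$ belongs to (3), (4) or (5), by \eqref{eq:linear}.

The remaining conic pairs are involutions with $\deg P\ge2$. By Lemma~\ref{lem:fix}, type I with $\deg P\ge4$ gives family (6), and type II gives family (7). Lemma~\ref{lem:genus0} reduces type I with $\deg P=2$ to types III--V. An involution of one of these types either belongs to (8) or is conjugate to a linear map, and hence to an element of (3), (4) or (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\emph{Families $(1)$, $(2)$, $(9)$.} By Propositions~\ref{prop:dP4} and~\ref{prop:dP2}, these are exactly the Del Pezzo pairs of degrees $2$ and $4$. All the other families lie in $\Aut(S(\R),\pi)$ and are represented by conic pairs. Proposition~\ref{prop:rigid} thus shows that (1), (2) and (9) are disjoint from each other and from the rest, and that their classes are the isomorphism classes of pairs.

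In family (1), $X$ is a double plane $v^2=\Phi$, branched along a smooth quartic which is the canonical model of the fixed curve. The real locus of such a surface is the double of the region $\{\Phi\ge0\}$. It is a sphere exactly when the quartic has one oval and $\Phi$ is positive inside it. So every non-hyperelliptic curve of genus $3$ with one oval comes from exactly one pair.

\emph{Families $(3)$, $(4)$, $(5)$.} Their real fixed loci are two points, a circle and the empty set, so they are disjoint. The eigenvalues $e^{\pm i\theta}$ at a real fixed point determine $\theta$ up to sign, and $\upsilon$ conjugates $r_\theta$ to $r_{-\theta}$.

\emph{Families $(6)$, $(7)$, $(8)$.} By Proposition~\ref{prop:orbit}, the orbit $[P]$ is an invariant of conjugacy in $\Aut(S(\R))$. The linear involutions have $P=1$. So, by \eqref{eq:linear} and Lemma~\ref{lem:fix}, these three families consist respectively of
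\begin{center}
type I with $\deg P\ge4$;\qquad type II with $\deg P\ge2$;\qquad types III--V with $\deg P\ge2$.
\end{center}
In particular, they are disjoint from (3)--(5). Among these involutions the type is a conjugacy invariant too. Indeed, types I and II are the ones that fix an irrational curve, and the real fixed locus separates I from II, and III, IV and V from each other. Conversely, two involutions with the same type and the same $[P]$ are conjugate. In types I and II this follows from Proposition~\ref{prop:fibred}, after a conjugation by $\mathrm O(1,1)$. In types III--V it follows from the same proposition and (B).

The double covers listed in (6) are exactly the curves $v^2=-P(z)$, and those in (7) are exactly the curves $v^2=(1-z^2)P(z)$, where $P$ is monic, square-free and without real roots. Two of them are isomorphic in the stated sense if and only if they have the same $[P]$. In (8), by (B), the orbit $[P]$ is equivalent to the non-empty set $\Sigma$, and the three types correspond to the three real fixed loci. All these parameters occur, by Proposition~\ref{prop:fibred}.
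\end{proof}

\end{document}
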